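\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cp}{\mathcal{CP}}
\newcommand{\ord}[1]{\mathcal{O}(#1)}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\Li}{{\rm Li}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\gl}{{\tilde g}}
\newcommand{\yb}{\bar y}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\DM}{\Delta M^2}
\allowdisplaybreaks

\begin{document}

\title{Three-loop Top--Bottom Interference in the\\
Higgs Sector of the $\cp$-violating MSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Minimal Supersymmetric Standard Model with complex parameters (cMSSM) the masses and mixings of the neutral Higgs bosons have been evaluated up to two loops, while explicit three-loop results cover only real parameters and the top sector. The complete three-loop contribution of $\ord{h_t^2h_b^2g_s^4}$, in which the top and bottom sectors interfere, is derived for vanishing external momenta. It is expressed as a convergent integral over one momentum variable, valid for arbitrary masses and phases. For heavy squarks of equal mass and any gluino mass, closed formulas are obtained for the $3\times3$ mass matrix, for the threshold correction to the quartic Higgs coupling, and for the vertices that govern Higgs cascade decays.
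\end{abstract}

\section{Introduction}

Supersymmetry (SUSY) ties the quartic Higgs interactions to the gauge couplings and thereby makes Higgs-boson masses and self-couplings calculable. The neutral spectrum of the Minimal Supersymmetric Standard Model (MSSM) consists at tree level of two $\cp$-even states, $h$ and $H$, and one $\cp$-odd state, $A$. Loops of third-generation quarks and squarks modify this spectrum substantially. If the trilinear couplings $A_t$, $A_b$, the higgsino mass $\mu$ or the gluino mass $M_3$ are complex (cMSSM), the loops turn $h,H,A$ into states $h_1,h_2,h_3$ of indefinite $\cp$ parity. They also affect the cascade decays $h_a\to h_bh_c$.

The phase-dependent propagator-type corrections of $\ord{\alpha_t\alpha_s}$~\cite{HHRW}, the one-loop cascade amplitudes~\cite{WW} and the treatment of external Higgs states were brought together in Ref.~\cite{Hahn}. Since then the two-loop Yukawa~\cite{Yuk} and full two-loop QCD corrections~\cite{BPW} have been obtained in the cMSSM, as well as two-loop matching conditions~\cite{match,BSW}.\footnote{A survey of the Higgs-mass calculations is given in Ref.~\cite{review}.} Two-loop trilinear couplings with phases are known in the singlet extension of the model~\cite{tril}. At three loops, the $\ord{\alpha_t\alpha_s^2}$ corrections have been calculated for real parameters and a massless bottom quark~\cite{Kant,RF,HKOV}, and are interpolated for complex ones~\cite{BSW}. Martin has expressed the three-loop effective potential of a general softly broken theory in terms of three-loop basis integrals~\cite{Martin}. That formula contains the terms studied here implicitly. To our knowledge they have not been extracted, and only their Standard Model (SM) logarithm is known~\cite{CZ}.

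Here we calculate the complete three-loop SUSY-QCD contribution that involves both Yukawa couplings, $h_t$ and $h_b$, with its full phase dependence. Among the corrections with four Yukawa factors it is the first to connect the two sectors. The result for arbitrary masses is eq.~(\ref{master}), and the closed form for heavy squarks is given by eqs.~(\ref{quartic}) and (\ref{closed}). For real parameters it supplies the only class of diagrams that was missing from the three-loop SUSY-QCD corrections of the third generation. We use the gaugeless limit and zero external momenta, as in the existing three-loop calculations. The phase dependence of the single-flavour three-loop terms and the charged-Higgs self-energy are not treated.

\section{Neutral Higgs bosons at zero momentum}

All MSSM parameters are defined in the $\overline{\rm DR}'$ scheme~\cite{DRp} at the scale $Q$. Flavour mixing is neglected and $h_t,h_b$ are chosen real. The neutral components of the two doublets are
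\begin{equation}
H_1=\frac{v_1+\phi_1+is_\beta A}{\sqrt2},\qquad
H_2=\frac{v_2+\phi_2+ic_\beta A}{\sqrt2},
\label{fields}
\end{equation}
with $v_1=vc_\beta$, $v_2=vs_\beta$ and $v\approx246$~GeV. In the gaugeless limit $h=c_\beta\phi_1+s_\beta\phi_2$ and $H=s_\beta\phi_1-c_\beta\phi_2$. In two-component notation,
\begin{equation}
-\mathcal L\supset\sum_{q=t,b}\Big[m_q\,qq^c+B_q\,\tilde q\tilde q^c
+\sqrt2g_s\big(\tilde q^\dagger T^aq-q^cT^a\tilde q^{c\dagger}\big)\gl^a\Big]
+\tfrac12M_3\,\gl^a\gl^a+{\rm h.c.},
\end{equation}
where
\begin{equation}
\begin{aligned}
m_t&=h_tH_2,& B_t&=h_t(A_tH_2-\mu^*H_1^*),\\
m_b&=h_bH_1,& B_b&=h_b(A_bH_1-\mu^*H_2^*).
\end{aligned}
\label{bg}
\end{equation}
We write $w_q=|m_q|^2$, $\xi_q=m_q^*B_q$ and $M_3=\sqrt r\,e^{i\varphi_3}$. The squark mass matrix of a given flavour has diagonal entries $m_L^2+w$ and $m_R^2+w$, off-diagonal entries $B^*$ and $B$, and eigenvalues $u_1,u_2>0$. The soft masses $(m_L,m_R)$ are $(m_Q,m_U)$ for stops and $(m_Q,m_D)$ for sbottoms.

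Let $V(t,b)$ be the three-loop effective potential of $\ord{g_s^4}$. An argument $0$ will mean that $m_q=B_q=0$ for that flavour, with the soft masses unchanged. Then
\begin{equation}
V(t,b)=V(t,0)+V(0,b)-V(0,0)+V_{tb}
\label{defV}
\end{equation}
defines the top--bottom term $V_{tb}$. The function $V(t,0)$ yields the $\ord{\alpha_t\alpha_s^2}$ corrections, and $V(0,b)$ is the same function with the flavours exchanged. A three-loop diagram with four powers of $g_s$ has no room for an internal Yukawa vertex. Hence $V_{tb}$ contains the whole of the order $h_t^2h_b^2g_s^4$.

The masses and the Z-factors of external Higgs bosons follow from the inverse propagator matrix $i[p^2-{\bf M}_{\rm n}(p^2)]$~\cite{Hahn}, to which $V_{tb}$ adds a matrix $\DM$. We regard $V_{tb}$ as a function of $v_1$, $v_2$ and $\vartheta=\arg(H_1H_2)$, and denote its derivatives at $\vartheta=0$ by subscripts. To first order $\vartheta=vA/(v_1v_2)$. The Higgs mass parameters contribute terms proportional to $v_1^2$, $v_2^2$, $v_1v_2\sin\vartheta$ and $v_1v_2\cos\vartheta$. We fix them by the three minimum conditions and by $\DM_{AA}=0$. In the basis $(\phi_1,\phi_2,A)$ this gives
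\begin{equation}
\begin{gathered}
\DM_{ii}=V_{ii}-\frac{V_i}{v_i}-\frac{V_{\vartheta\vartheta}}{v_i^2},\qquad
\DM_{12}=V_{12}+\frac{V_{\vartheta\vartheta}}{v_1v_2},\\
\DM_{iA}=\frac{v}{v_1v_2}\Big(V_{i\vartheta}-\frac{V_\vartheta}{v_i}\Big),\qquad i=1,2 .
\end{gathered}
\label{DM}
\end{equation}
Using $M_{H^\pm}$ as input instead would add a common shift, not calculated here, to the $HH$ and $AA$ entries. The other entries in the basis $(h,H,A)$ and the three-loop vertices do not depend on this choice.

\section{The top--bottom term of the three-loop potential}

We generate the quartic squark interaction through the auxiliary field $D^a$. Top number and bottom number are then separately conserved along the lines of a diagram. Every diagram of $V_{tb}$ therefore has one closed top/stop line and one closed bottom/sbottom line. Irreducibility requires at least two propagators between them, and three loops allow no further ones. The diagrams are thus rings of gluons, gluinos, $D$ fields or $\epsilon$-scalars, with one self-energy of each flavour inserted. The gluon self-energy is transverse, so the gauge parameter drops out. A gluon--$D$ self-energy would be both transverse and proportional to $p_\mu$, and so it vanishes.

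Let $x=p^2$ be the Euclidean momentum squared, $d=4-2\epsilon$ and $a=g_s^2/(32\pi^2)$. One flavour multiplies the kinetic term of the field $i=g,\gl,D,\epsilon$ by $1+aC_i(x)$ and replaces $M_3$ by $M_3+a\Sigma(x)$. With $\yb=1-y$, $\av{\cdots}=\int_0^1dy\,(\cdots)$ and
\begin{equation}
G(u,w)=\frac{\Gamma(\epsilon)\,(e^{\gamma_E}Q^2)^\epsilon}{(yu+\yb w+y\yb x)^{\epsilon}},\qquad
A_0(u)=\Gamma(\epsilon-1)\,(e^{\gamma_E}Q^2)^\epsilon\,u^{1-\epsilon},
\end{equation}
the one-loop diagrams give
\begin{equation}
\begin{aligned}
C_g&=\Big\langle 8y\yb\,G(w,w)+(1-2y)^2\sum_jG(u_j,u_j)\Big\rangle,\\
C_\gl&=2\sum_j\av{y\,G(u_j,w)},\qquad
C_D=\sum_{j,k}|\sigma_{jk}|^2\av{G(u_j,u_k)},\\
C_\epsilon&=2\av{G(w,w)}+\frac2x\big[A_0(u_1)+A_0(u_2)-2A_0(w)\big],\\
\Sigma&=-4\xi F,\qquad F=\frac{\av{G(u_1,w)-G(u_2,w)}}{u_2-u_1}.
\end{aligned}
\label{self}
\end{equation}
Here $\sigma$ is the matrix ${\rm diag}(1,-1)$ rotated to the squark mass basis, so that $|\sigma_{12}|^2=1-|\sigma_{jj}|^2=4|B|^2/(u_1-u_2)^2$. The functions $C_g$, $C_\gl$, $C_D$ and $\Sigma$ are the current correlators of general gauge mediation~\cite{MSS}. The idea of organising an effective potential in terms of them is taken from Ref.~\cite{IS}.

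We write $\delta C_i$ for $C_i$ minus its value at $m_q=B_q=0$. The poles of the $C_i$ do not depend on the background, because $u_1+u_2-2w$ does not. The $\delta C_i$ and $\Sigma$ are therefore finite.

The rings, with their symmetry factors, are generated by the determinant
\begin{multline}
8\int\!\frac{d^dp}{(2\pi)^d}\Big\{\frac{d-1}2\ln(1+aC_g)+\frac{4-d}2\ln(x+m_\epsilon^2+axC_\epsilon)\\
+\frac12\ln(1+aC_D)-\ln\big[x(1+aC_\gl)^2+|M_3+a\Sigma|^2\big]\Big\},
\label{ring}
\end{multline}
in which the self-energies are summed over flavours. The $\epsilon$-scalar mass $m_\epsilon$, on which $\overline{\rm DR}'$ results do not depend~\cite{DRp}, is kept as an infrared regulator. The coefficient of $a^2$ in the gluino term is
\begin{equation}
-\frac{xC_\gl^2+|\Sigma|^2}{x+r}+\frac{2\,[xC_\gl+\re(M_3^*\Sigma)]^2}{(x+r)^2}.
\end{equation}
According to eq.~(\ref{defV}), $V_{tb}$ is the part of order $a^2$ that is bilinear in $(\delta C_i^t,\Sigma^t)$ and $(\delta C_i^b,\Sigma^b)$.

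We next show that the limit $d\to4$ can be taken under the integral. At large $x$, each end point of a $y$ integration contributes $A_0/x$ times the weight of $G$ at that point. Away from the end points $G$ can be expanded in the masses. For all four fields eq.~(\ref{self}) then gives
\begin{equation}
C_i=2\av{G(0,0)}+\frac{2[A_0(u_1)+A_0(u_2)]}{x}
+\frac{\gamma_i\,(u_1+u_2)+\gamma_i'\,w}{x^{1+\epsilon}}+\ldots,
\end{equation}
with mass-independent $\gamma_i,\gamma_i'$. The omitted terms fall off faster by one power of $x$. For $u_1=u_2=w$ the four functions in eq.~(\ref{self}) coincide, so $2\gamma_i+\gamma_i'$ is independent of $i$. Switching on the background raises $u_1+u_2$ by exactly $2w$. Hence, up to logarithms,
\begin{equation}
\delta C_i-\delta C_D=\ord{x^{-2}},\qquad \delta C_i,\ \Sigma=\ord{x^{-1}} .
\end{equation}
At large $x$ the products $\delta C_i^t\delta C_i^b$ enter eq.~(\ref{ring}) with the weights $-(d-1)/2$, $-(4-d)/2$, $-1/2$ and $+2$. These add up to zero, so we may subtract $\delta C_D^t\delta C_D^b$ from each product at large $x$. All integrals then converge near $d=4$, as do those containing $\Sigma$. The $\epsilon$-scalar ring becomes a convergent integral multiplied by $4-d$ and drops out.

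Counterterms do not contribute. The one- and two-loop diagrams contain at most one flavour, so a counterterm would have to supply the dependence on the other. Counterterms are polynomial in the masses and respect the rephasings of the quark superfields. By dimension, the only candidates are $w_{q'}$ in the squared mass of a squark $\tilde q\ne\tilde q'$, $w_q$ in $m_\epsilon^2$, and $w_tw_b$ in the vacuum energy. Each would survive for unbroken SUSY, where it is absent. We arrive at
\begin{equation}
\boxed{\begin{aligned}
V_{tb}=\cN\int_0^\infty\!\!dx\,x\,\Big\{&-\frac32\,\delta C_g^t\,\delta C_g^b-\frac12\,\delta C_D^t\,\delta C_D^b
+\frac{2x(x-r)}{(x+r)^2}\,\delta C_\gl^t\,\delta C_\gl^b\\
&+\frac{4x}{(x+r)^2}\re\big[M_3^*\big(\Sigma^t\delta C_\gl^b+\Sigma^b\delta C_\gl^t\big)\big]\\
&+\frac{2}{(x+r)^2}\re\big[M_3^{*2}\,\Sigma^t\Sigma^b-x\,\Sigma^t\Sigma^{b*}\big]\Big\},
\end{aligned}}
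\label{master}
\end{equation}
where $\cN=2g_s^4/(16\pi^2)^3$. In the integrand $G$ can be replaced by $-\ln(yu+\yb w+y\yb x)$. No expansion in masses or mixings has been made. The last line depends on the phases of $\xi_t\xi_bM_3^{*2}$ and $\xi_t\xi_b^*$. The first of these needs two gluino propagators and cannot occur in the two-loop potential.

Eq.~(\ref{master}) vanishes for unbroken SUSY. A stronger check is obtained for $m_L=m_R=0$. To second order in $B_q$ and $M_3$ the result must then be the $\theta^2\bar\theta^2$ component of a single function of the spurions $m_q-\theta^2B_q$ and $g_s^2/(1-\theta^2M_3-\bar\theta^2M_3^*)$~\cite{AGLR}. Let $\bar G(w)=\av{G(w,w)-G(0,0)}$, with primes denoting $d/dw$. At lowest order eq.~(\ref{self}) gives $\delta C_i=2\bar G$, $\Sigma=2\xi\bar G'$ and
\[
3\delta C_g+\delta C_D-4\delta C_\gl
=-4|B|^2\av{\frac{y\yb}{(w+y\yb x)^2}}=\frac{4|B|^2}{x}(w\bar G')' ,
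\]
in agreement with Ref.~\cite{IS}. Inserting this into eq.~(\ref{master}) yields
\begin{multline}
V_{tb}=-4\cN\int dx\,\Big\{6r\,\bar G_t\bar G_b+2\re(\xi_t\xi_b^*)\,\bar G_t'\bar G_b'\\
+\Big[\big(|B_t|^2(w_t\bar G_t')'-4\re(M_3^*\xi_t)\,\bar G_t'\big)\bar G_b+(t\leftrightarrow b)\Big]\Big\}.
\end{multline}
This is indeed the $\theta^2\bar\theta^2$ component of $-4\cN\int dx\,\bar G_t\bar G_b$. The check tests the relative signs and factors of all structures in eq.~(\ref{master}) except the one with $M_3^{*2}$.

\section{Propagator-type corrections of \boldmath{$\ord{h_t^2h_b^2g_s^4}$}}

Eqs.~(\ref{DM}) and (\ref{master}) determine $\DM$ for any spectrum. We now make the result explicit for heavy squarks, neglecting terms suppressed by $w_q/m_{L,R}^2$ and $|B_q|^2/m_{L,R}^4$. For $x\gg w$ one has
\begin{equation}
\delta C_i=w\,f_i+|B|^2k_i,\qquad \Sigma=-4\xi F_0 .
\end{equation}
With $\Delta_{L,R}=m_{L,R}^2+y\yb x$, $\Delta_{LR}=ym_L^2+\yb m_R^2+y\yb x$ and $E_{L,R}=m_{L,R}^2+\yb x$, the expansion of eq.~(\ref{self}) reads
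\begin{equation}
\begin{aligned}
f_g&=-\frac8x-\av{\frac{(1-2y)^2}{\Delta_L}+\frac{(1-2y)^2}{\Delta_R}},&
k_g&=\av{\frac{(1-2y)^2}{\Delta_L\Delta_R}},\\
f_\gl&=-2\av{\frac1{E_L}+\frac1{E_R}},&
k_\gl&=\av{\frac{2y}{E_LE_R}},\\
f_D&=-\av{\frac1{\Delta_L}+\frac1{\Delta_R}},&
F_0&=\frac{\av{\ln(E_L/E_R)}}{m_L^2-m_R^2},\\
k_D&=\av{\frac1{\Delta_L\Delta_R}+\frac{4\ln(\Delta_L\Delta_R/\Delta_{LR}^2)}{(m_L^2-m_R^2)^2}}.
\end{aligned}
\label{fk}
\end{equation}

Only the product of the two quark-loop terms $-8/x$ is singular at small $x$. It belongs to the ring $V_{\rm EFT}$ with two quark loops, which is also present in the low-energy theory (the SM or a two-doublet model). We split the integral at a point $x_0$ with $w_q\ll x_0\ll m_{L,R}^2$. Below $x_0$ the two theories agree up to power corrections. Above $x_0$ the quark loop of the low-energy theory is $-(8w/x)(Q^2/x)^\epsilon(1+2\epsilon)$ through $\ord\epsilon$. The $d$-dimensional measure supplies a factor $(1+\epsilon)(Q^2/x)^\epsilon$, and $(d-1)/2=\frac32(1-\frac23\epsilon)$. In units of $\cN w_tw_b$ the region $x>x_0$ therefore contributes
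\begin{equation}
-96\Big(1+\frac{13}3\epsilon\Big)\int_{x_0}^\infty\frac{dx}x\Big(\frac{Q^2}x\Big)^{3\epsilon}
=-\frac{32}\epsilon-\frac{416}3-96\ln\frac{Q^2}{x_0}
\label{tail}
\end{equation}
to $V_{\rm EFT}$. The pole is removed by $\overline{\rm MS}$ subtraction. The logarithm implies a term $192\,g_s^4y_t^2y_b^2/(16\pi^2)^3$ in the $\ln Q^2$ derivative of the SM quartic coupling (the coefficient of $|\Phi|^4$). This is the known three-loop value~\cite{CZ}.

With $z_q=e^{-i\varphi_3}\xi_q$ we obtain
\begin{multline}
V_{tb}=V_{\rm EFT}+\cN\Big\{c_1w_tw_b+c_3|B_t|^2|B_b|^2+c_6\re(z_tz_b)+c_7\re(z_tz_b^*)\\
+\Big[c_2^t\,|B_t|^2w_b+\big(c_4^t\,w_b+c_5^t\,|B_b|^2\big)\re z_t+(t\leftrightarrow b)\Big]\Big\}.
\label{quartic}
\end{multline}
Define $\omega=(x-r)/(x+r)^2$ and the bilinear form
\[
(f,k)=\int dx\,x\,\big[-\tfrac32f_gk_g-\tfrac12f_Dk_D+2x\omega f_\gl k_\gl\big].
\]
The coefficients are
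\begin{equation}
\begin{gathered}
c_1=\lim_{x_0\to0}\Big[(f^t,f^b)_{x>x_0}+\frac{416}3+96\ln\frac{Q^2}{x_0}\Big],\\
c_2^t=(k^t,f^b),\qquad c_3=(k^t,k^b),\\
\{c_4^t,c_5^t\}=-16\sqrt r\int\frac{dx\,x^2F_0^t}{(x+r)^2}\,\{f_\gl^b,k_\gl^b\},\\
\{c_6,c_7\}=32\int\frac{dx\,xF_0^tF_0^b}{(x+r)^2}\,\{r,-x\}.
\end{gathered}
\label{cgen}
\end{equation}
Since $F_0,k_\gl>0$ and $f_\gl<0$, we have $c_4,c_6>0$ and $c_5,c_7<0$ for every spectrum with $r>0$.

The curly bracket in eq.~(\ref{quartic}) is the threshold correction to the $\overline{\rm MS}$ potential of the low-energy theory. Field renormalisation does not contribute at this order, since it multiplies a quartic coupling that already has four Yukawa factors. Nor does the QCD conversion of the couplings, which does not mix the flavours.

For $m_b\ll m_t$ the low-energy part is also elementary. Below $x_0$ the bottom loop is $-8w_b/x$, and the top loop $-8\av{y\yb\ln[1+w_t/(y\yb x)]}$ integrates to $-8w_t[\ln(x_0/w_t)-1]$. Together with eq.~(\ref{tail}) this gives
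\begin{equation}
V_{\rm EFT}=\cN w_tw_b\Big[96\ln\frac{w_t}{Q^2}-\frac{128}3\Big],
\label{soft}
\end{equation}
up to terms of relative order $m_b^2/m_t^2$ times logarithms.

For $m_Q=m_U=m_D=M_S$ all integrals can be performed. We use units $M_S=1$, so that $r=|M_3|^2/M_S^2$, and drop the flavour labels of the $c_i$. Set $x=4\sinh^2(\eta/2)$ and
\[
S=\frac{\eta}{\sinh\eta},\qquad T=\eta\coth\frac\eta2=\frac{x+4}2\,S,\qquad \ell=\ln(1+x).
\]
Then $T'\equiv dT/dx=(1-S)/x$, and eq.~(\ref{fk}) becomes
\begin{equation}
\begin{gathered}
f_g=-\frac{4T}x,\qquad f_D=-2S,\qquad k_g=k_D=2T',\\
f_\gl=-\frac{4\ell}x,\qquad k_\gl=\frac{2(x-\ell)}{x^2},\qquad F_0=\frac\ell x .
\end{gathered}
\end{equation}
The three bilinear forms are
\begin{equation}
\begin{aligned}
(f,f)&=\int dx\,\big[-24\,T^2/x-2xS^2+32\,\omega\ell^2\big],\\
(k,f)&=\int dx\,\big[12\,TT'+2S(1-S)-16\,\omega(\ell-\ell^2/x)\big],\\
(k,k)&=\int dx\,\big[-8(1-S)T'+8\,\omega(1-\ell/x)^2\big].
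\end{aligned}
\label{forms}
\end{equation}
We integrate term by term up to $x=e^L$ with $L\to\infty$, so that $T$ runs from $2$ to $L$. Using $dx=2\sinh\eta\,d\eta$ and expanding in $e^{-\eta}$ we find
\begin{equation}
\begin{gathered}
\int_{x_0}\frac{dx}x\,T^2=\int d\eta\,\eta^2\coth^3\frac\eta2=\frac{L^3}3+4\zeta_3+12-4\ln x_0,\\
\int dx\,xS^2=4\int d\eta\,\eta^2\tanh\frac\eta2=\frac{4L^3}3-12\zeta_3,\\
\int dx\,S=L^2,\qquad\int dx\,S^2=7\zeta_3,\qquad\int dx\,ST'=\frac74\zeta_3-1 .
\end{gathered}
\end{equation}
The last integral follows from the preceding one by partial integration, because $ST'=(T^2)'/(x+4)$. For the gluino terms the substitution $u=1/(1+x)$ gives
\[
\int\frac{dx\,\ell^n}{x+r}=\frac{L^{n+1}}{n+1}+n!\,\Li_{n+1}(1-r),\qquad n=0,1,2 .
\]
Differentiation with respect to $r$ and partial fractions then yield
\begin{equation}
\begin{gathered}
P=\int\frac{dx\,\ell}{(x+r)^2}=\frac{\ln r}{r-1},\qquad
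J=\int\frac{dx\,\ell^2}{(x+r)^2}=\frac{2\,\Li_2(1-r)}{1-r},\\
K=\int\frac{dx\,\ell^2}{x(x+r)^2}=\frac{2[\zeta_3-\Li_3(1-r)]}{r^2}-\frac Jr ,
\end{gathered}
\end{equation}
and
\begin{equation}
\begin{aligned}
\int dx\,\omega\ell^2&=L^3/3+2\,\Li_3(1-r)-2rJ,\\
\int dx\,\omega(\ell-\ell^2/x)&=L^2/2+\Li_2(1-r)-2rP-J+rK,\\
\int dx\,\omega(1-\ell/x)^2&=L-\ln r-2-4P+J+3K .
\end{aligned}
\end{equation}
The powers of $L$ cancel in each line of eq.~(\ref{forms}), as the convergence argument requires. What remains is
\begin{equation}
\boxed{\begin{aligned}
c_1&=96\ln(Q^2/M_S^2)-\tfrac{448}3-72\zeta_3+64\,[\Li_3(1-r)-rJ],\\
c_2&=-24-14\zeta_3+16\,[2rP+J-rK-\Li_2(1-r)],\\
c_3&=-8+14\zeta_3+8\,[J+3K-4P-\ln r],\\
c_4&=64\sqrt r\,J,\qquad c_5=32\sqrt r\,(K-P),\\
c_6&=32\,rK,\qquad\ \ c_7=-32J .
\end{aligned}}
\label{closed}
\end{equation}
For $|M_3|=M_S=Q$ one has $P=1$, $J=2$ and $K=2\zeta_3-2$, so that
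\begin{equation}
\begin{gathered}
c_1=-\tfrac{832}3-72\zeta_3,\qquad c_2=72-46\zeta_3,\qquad c_3=62\zeta_3-72,\\
c_4=128,\qquad c_5=64\zeta_3-96,\qquad c_6=64\zeta_3-64,\qquad c_7=-64 .
\end{gathered}
\label{deg}
\end{equation}

To obtain the mass matrix we write the threshold correction as
\begin{multline}
\tfrac12\lambda_1|H_1|^4+\tfrac12\lambda_2|H_2|^4+\lambda_{34}|H_1H_2|^2\\
+\big[\tfrac12\lambda_5(H_1H_2)^2+(\lambda_6|H_1|^2+\lambda_7|H_2|^2)H_1H_2+{\rm c.c.}\big].
\end{multline}
Let $n=\cN h_t^2h_b^2$, $a_q=A_qe^{-i\varphi_3}/M_S$ and $\nu=\mu e^{i\varphi_3}/M_S$. Inserting eq.~(\ref{bg}) into eq.~(\ref{quartic}) gives
\begin{equation}
\begin{aligned}
\lambda_2&=2n|\nu|^2\big[c_2+c_3|a_t|^2+c_5\re a_t\big],\\
\lambda_5&=n\nu^2\big[2c_3a_ta_b+c_5(a_t+a_b)+c_6\big],\\
\lambda_7&=-n\nu\big[c_2a_b+c_3(|a_t|^2a_b+|\nu|^2a_t)+c_5a_b\re a_t\\
&\qquad\qquad+\tfrac12\big(c_4+c_5(|a_t|^2+|\nu|^2)+c_6a_t^*+c_7a_t\big)\big],\\
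\lambda_{34}&=n\big[c_1+c_2(|a_t|^2+|a_b|^2)+c_3\big(|a_ta_b|^2+|\nu|^4+2|\nu|^2\re(a_ta_b^*)\big)\\
&\qquad+(c_4+c_5|\nu|^2)\re(a_t+a_b)+c_5\big(|a_t|^2\re a_b+|a_b|^2\re a_t\big)\\
&\qquad+c_6\re(a_ta_b)+c_7\big(\re(a_ta_b^*)+|\nu|^2\big)\big].
\end{aligned}
\label{lam}
\end{equation}
The couplings $\lambda_1$ and $\lambda_6$ follow from $\lambda_2$ and $\lambda_7$ by $t\leftrightarrow b$. Including eq.~(\ref{soft}), we find from eq.~(\ref{DM})
\begin{equation}
\begin{aligned}
\DM_{11}&=\lambda_1v_1^2+2v_1v_2\re\lambda_6+v_2^2\re\lambda_5,\\
\DM_{22}&=\lambda_2v_2^2+2v_1v_2\re\lambda_7+v_1^2\re\lambda_5+96\,nv_1^2,\\
\DM_{12}&=\Big[\lambda_{34}+n\Big(96\ln\frac{m_t^2}{Q^2}+\frac{160}3\Big)\Big]v_1v_2+v_1^2\re\lambda_6+v_2^2\re\lambda_7,\\
\DM_{1A}&=-v\big(v_1\im\lambda_6+\tfrac12v_2\im\lambda_5\big),\\
\DM_{2A}&=-v\big(v_2\im\lambda_7+\tfrac12v_1\im\lambda_5\big).
\end{aligned}
\label{matrix}
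\end{equation}
The last two lines are the three-loop top--bottom contribution to $\cp$-violating mixing.

If the second doublet is heavy, the low-energy theory is the SM with the potential $\frac12\lambda|\Phi|^4$. Let $y_t=h_ts_\beta$, $y_b=h_bc_\beta$, $x_t=a_t-\nu^*\cot\beta$ and $x_b=a_b-\nu^*\tan\beta$. The threshold correction is
\begin{multline}
\Delta\lambda=\frac{4g_s^4y_t^2y_b^2}{(16\pi^2)^3}\Big[c_1+c_2(|x_t|^2+|x_b|^2)+c_3|x_tx_b|^2+c_4\re(x_t+x_b)\\
+c_5\big(|x_t|^2\re x_b+|x_b|^2\re x_t\big)+c_6\re(x_tx_b)+c_7\re(x_tx_b^*)\Big].
\label{dlam}
\end{multline}
At fixed order, the shift of $M_{h_1}^2$ is $v^2\Delta\lambda$ with $c_1$ replaced by $c_1+96\ln(m_t^2/Q^2)+304/3$.

At large $\tan\beta$ the terms with $|x_b|^2$ dominate and are not suppressed by the bottom mass. As an example we take $|M_3|=M_S$, $|x_t|^2=6$, $g_s=1$, $y_t=0.8$ and $M_{h_1}=125$~GeV. Eqs.~(\ref{deg}) and (\ref{dlam}) then give
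\begin{equation}
\Delta M_{h_1}\approx\big[5.0-7.4\cos(\arg x_t)\big]\,\frac{h_b^2|\mu|^2}{M_S^2}\ {\rm MeV}.
\end{equation}
The phase can reverse the sign of the correction. For $h_b|\mu|\lesssim2M_S$ these terms stay below about $50$~MeV in this example, well within the present theoretical uncertainty of $M_{h_1}$~\cite{review}.

\section{Three-loop contributions to Higgs cascade decays}

Apart from mixing with the Goldstone and $Z$~bosons, the amplitude for $h_a\to h_bh_c$ is $\sum_{i,j,k}\hat{\bf Z}_{ai}\hat{\bf Z}_{bj}\hat{\bf Z}_{ck}\Gamma_{ijk}$, where $i,j,k=h,H,A$ and $\hat{\bf Z}$ is the matrix of Z-factors~\cite{WW,Hahn}. The new terms enter $\hat{\bf Z}$ through $\DM$. Their contribution to the irreducible vertices at zero momenta is
\begin{equation}
\Delta\Gamma_{ijk}=-\partial_i\partial_j\partial_kV_{tb},
\label{vertex}
\end{equation}
with derivatives taken with respect to the fields of eq.~(\ref{fields}). The Higgs mass parameters multiply bilinear terms and do not contribute. With eq.~(\ref{master}) this determines all ten vertices for arbitrary masses and phases.

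For heavy squarks, the vertices most relevant for final states with a SM-like Higgs boson follow directly from eq.~(\ref{matrix}). A derivative with respect to $h$ is a derivative with respect to $v$ at fixed $\tan\beta$. According to eqs.~(\ref{quartic}) and (\ref{soft}),
\[
V_{tb}=v^4(\kappa_h+\kappa_h'\ln v^2),\quad
\partial_jV_{tb}=v^3(\kappa_j+\kappa_j'\ln v^2),\quad
\partial_H\partial_AV_{tb}\propto v^2,
\]
for $j=H,A$. The $\kappa$'s do not depend on $v$, and $\kappa_h'=6n\sin^22\beta$, $\kappa_H'=-12n\sin4\beta$, $\kappa_A'=0$. The minimum conditions give $\DM_{hj}=(\partial_v-1/v)\,\partial_jV_{tb}$ for $j=h,H,A$, and $\DM_{HA}=\partial_H\partial_AV_{tb}$. Comparing these expressions with the third derivatives in eq.~(\ref{vertex}), we find
\begin{equation}
\begin{aligned}
\Delta\Gamma_{hhh}&=-3\DM_{hh}/v-96\,nv\sin^22\beta,\\
\Delta\Gamma_{hhH}&=-3\DM_{hH}/v+48\,nv\sin4\beta,\\
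\Delta\Gamma_{hhA}&=-3\DM_{hA}/v=3v\im\big[c_\beta^2\lambda_6+s_\beta^2\lambda_7+s_\beta c_\beta\lambda_5\big],\\
\Delta\Gamma_{hHA}&=-2\DM_{HA}/v=v\im\big[\sin2\beta\,(\lambda_6-\lambda_7)-\cos2\beta\,\lambda_5\big].
\end{aligned}
\end{equation}
The last two vertices violate $\cp$. At large $\tan\beta$ they approach $3v\im\lambda_7$ and $v\im\lambda_5$, which are given in closed form by eqs.~(\ref{closed}) and (\ref{lam}). They are of the same order as the corrections to the Z-factors, so both have to be included in a consistent prediction for $h_{2,3}\to h_1h_1$ and $h_3\to h_2h_1$.

\end{document}
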